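\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ginf}{G_\infty}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Maximal clustering implies hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the clustering of a sparse network can force it to have a hyperbolic geometry. We consider latent variable random graphs, with no given metric, dimension or symmetry, that have the same uncorrelated power-law degrees as the hyperbolic model of Krioukov et al. We assume that vertices of equal expected degree have equal expected triangle counts of each degree type. We also assume that there are no communities, meaning that no bounded group of vertices is set apart by a gap between its neighbourhoods and those of the other vertices.

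We show that the clustering function of every such model is at most the function $\gamma(k)$ that Fountoulakis, van der Hoorn, M\"uller and Schepers computed for the hyperbolic model. If equality holds for a single $k$, then the model is locally the hyperbolic one: it has hyperbolic coordinates and obeys the hyperbolic connection rule. We also prove a deterministic counterpart. A nearly $d$-regular graph on $n$ vertices without communities, in which every local clustering coefficient is at least $3/4-o(1)$, differs from a power of a cycle in $o(nd)$ edges. The proofs rest on a Riesz--Sobolev inequality and an inverse theorem for graphs that have no group structure.
\end{abstract}

\section{Introduction and main results}

Random graphs built on a geometry contain many triangles. The converse question, whether many triangles reveal a geometry, lies behind the use of hyperbolic space as a model of complex networks. In this paper we give conditions on degrees, triangles and the absence of communities under which the answer is yes, and under which the geometry is exactly that of the model of Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB}.

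\subsection{The KPKVB model and latent variable models}

Fix $\alpha>\frac12$ and $\nu>0$. The KPKVB graph has $n$ independent vertices in a hyperbolic disk of radius $R=2\log(n/\nu)$, with uniform angle and radial density proportional to $\sinh(\alpha r)$. Two vertices are adjacent when their distance is at most $R$. We call $w=e^{(R-r)/2}$ the \emph{weight} of a vertex at radius $r$, and put
\[
 m(dw)=\frac{2\alpha\nu}{\pi}\,w^{-2\alpha-1}dw\quad(w\ge1),\qquad
 \bar m=\frac\pi\nu\,m,\qquad \xi=2\int w\,m(dw).
\]
Locally the graph is described by the infinite model $\Ginf$ of Fountoulakis and M\"uller~\cite{FM}. Its vertices form a Poisson process on $\R\times[1,\infty)$ of intensity $du\,m(dw)$, and
\begin{equation}\label{eq:rule}
 (u,w)\text{ and }(u',w')\text{ are adjacent}\iff |u-u'|\le ww'.
\end{equation}
This is the intersection graph of the horodiscs in the upper half-plane that touch the boundary at $u$ and have Euclidean diameter $w^2$. The \emph{typical point} is an extra vertex $(0,w)$, where $w$ has law $\bar m$.

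\subsubsection*{Clustering}

For a vertex $v$ of a graph $G$, let $c(v)$ be the fraction of pairs of neighbours of $v$ that are adjacent, with $c(v)=0$ if $\deg v<2$. The clustering coefficient $c(G)$ is the average of $c(v)$ over all vertices. The clustering function $c(k;G)$ is its average over the vertices of degree $k$, or $0$ if there are none.

Let $A(a,b,c)$ be the area of $\{(s,t):|s|\le a/2,\ |t|\le b/2,\ |s-t|\le c/2\}$. This function is symmetric. It equals $ab-\frac14(a+b-c)^2$ if $a,b,c$ satisfy the triangle inequalities, and $\min(ab,bc,ca)$ otherwise. In $\Ginf$, the expected number of ordered pairs of adjacent neighbours of a point of weight $w$, with weights in the intervals $I$ and $J$, is
\[
 \tau(w;I,J)=\int_I\int_J A(2ww_1,2ww_2,2w_1w_2)\,m(dw_2)\,m(dw_1).
\]
We write $\tau(w)$ when $I=J=[1,\infty)$. Gugelmann, Panagiotou and Peter~\cite{GPP} proved that the clustering coefficient of the KPKVB graph stays positive. Fountoulakis, van der Hoorn, M\"uller and Schepers~\cite{FHMS} proved that its clustering function and coefficient converge in probability to
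\begin{equation}\label{eq:gamma}
 \gamma(k)=\frac1{p_k}\int\rho_k(w)\frac{\tau(w)}{(\xi w)^2}\,\bar m(dw),
 \qquad \gamma=\sum_{k\ge2}p_k\gamma(k),
\end{equation}
where $\rho_k(w)=\Pee(\mathrm{Po}(\xi w)=k)$ and $p_k=\int\rho_k\,d\bar m$. They also evaluated these limits in closed form.

The converse question was taken up by Krioukov~\cite{Kr}. From an approximate solution of an entropy maximisation problem, he argued that random graphs in which every vertex has the same expected degree and the same strong clustering are geometric graphs on the line. In the sparse limit his solution has clustering $3/4$. He conjectured a similar role for hyperbolic ensembles among scale-free networks.

The rigorous results since then have mainly pointed the other way. Van der Hoorn, Lippner and Mossel~\cite{HLM} showed that in a typical regular graph of fixed degree with many triangles, almost all triangles lie in disjoint cliques. Michielan, Litvak and Stegehuis~\cite{MLS} and Catanzaro, van der Hofstad and Garlaschelli~\cite{CHG} showed that very heavy-tailed degrees can create clustering without geometry. Aliakbarisani, Bogu\~n\'a and Serrano~\cite{ABS} identified self-similarity as a further necessary condition. We prove sufficient conditions. They are extremal conditions, and do not involve entropy.

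\subsubsection*{Latent variable models}

A \emph{model} consists, for each $n$, of a standard Borel space $\Omega$ with a measure $\mu$ of total mass $n$, a symmetric measurable kernel $W:\Omega^2\to[0,1]$, and a measurable function $w:\Omega\to[1,\infty)$. The random graph $G_n$ has $n$ vertices with independent types of law $\mu/n$. Given the types, vertices of types $x$ and $y$ are joined with probability $W(x,y)$, independently. We suppress the dependence on $n$.

Throughout, $I$ and $J$ are intervals of positive length in $[1,\infty)$. We put $\Omega_I=\{x:w(x)\in I\}$, $N_x=W(x,\cdot)$ and
\[
 T_n(x;I,J)=\int_{\Omega_I}\int_{\Omega_J}W(x,y)W(x,z)W(y,z)\,\mu(dz)\,\mu(dy).
\]
Call $x,y\in\Omega_I$ \emph{$\eps$-twins} if $\|N_x-N_y\|_{L^1(\mu)}<\eps$. The \emph{$\eps$-classes} of $\Omega_I$ are the classes of the transitive closure of this relation. They are measurable, being preimages of open subsets of $L^1(\mu)$. We consider three conditions, in which the error terms are uniform on $\{w(x)\le K\}$ for every fixed $K$.

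\begin{itemize}
\item[(D)] \emph{Uncorrelated power-law degrees.} For every $I$, bounded or not, $\mu(\Omega_I)/n\to\bar m(I)$ and
\[
 \int_{\Omega_I}W(x,y)\,\mu(dy)=2w(x)\int_I w'\,m(dw')+o(1).
\]
\item[(H)] \emph{Homogeneous triangle counts.} For all bounded $I,J$ there is a continuous function $T(\,\cdot\,;I,J)$ such that $T_n(x;I,J)=T(w(x);I,J)+o(1)$.
\item[(C)] \emph{No communities.} For every bounded $I$ and every $\eps>0$, the infimum of the measures of the $\eps$-classes of $\Omega_I$ tends to infinity.
\end{itemize}

By (D), the expected degree of $x$ is $\xi w(x)+o(1)$, so the weight carries no other information. Condition (H) is the analogue, for varying degrees, of the homogeneity assumed in~\cite{Kr}. Condition (C) excludes a bounded group of vertices whose neighbourhoods differ markedly from those of all other vertices of comparable degree. Given (D), it holds whenever each $\Omega_I$ is a connected topological space on which $x\mapsto N_x$ is continuous. The KPKVB model satisfies all three conditions, by the estimates in~\cite[Sections 2 and 5]{FHMS}. Other examples, suitably normalised, are its positive temperature versions, geometric inhomogeneous random graphs~\cite{BKL} in any dimension, and the Chung--Lu model.

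We call a model \emph{locally hyperbolic} if, for every sequence of types $x=x_n$ with bounded weights, there are measurable maps $X=X_n:\Omega\to\R\cup\{\infty\}$ with $X(x)=0$ such that
\begin{enumerate}
\item[(i)] the image of $\mu$ under $(X,w)$ converges vaguely to $du\,m(dw)$ on $\R\times[1,\infty)$;
\item[(ii)] for every $K$, uniformly over all $v$ with $|X(v)|\le K$ and $w(v)\le K$,
\[
 \int_{w(y)\le K}\big|W(v,y)-\ind{|X(v)-X(y)|\le w(v)w(y)}\big|\,\mu(dy)\longrightarrow0 .
\]
\end{enumerate}
Together with (D), this implies that $G_n$, seen from a uniformly random vertex, converges locally to $\Ginf$ seen from the typical point (Lemma~\ref{lem:local}).

\subsection{Main results}

\subsubsection{The clustering function}

Our first result says that the limits~\eqref{eq:gamma} are universal upper bounds, and that each of them singles out the hyperbolic model.

\begin{theorem}\label{thm:main}
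Let $\alpha>\frac12$ and $\nu>0$, and consider a model satisfying {\rm(D)}, {\rm(H)} and {\rm(C)}. Then $c(G_n)$ and, for each fixed $k\ge2$, $c(k;G_n)$ converge in probability to constants $\gamma'$ and $\gamma'(k)$, and
\[
 \gamma'\le\gamma,\qquad \gamma'(k)\le\gamma(k)\quad\text{for all }k\ge2 .
\]
Moreover, the following are equivalent:
\begin{enumerate}
\item $\gamma'=\gamma$;
\item $\gamma'(k)=\gamma(k)$ for some $k\ge2$;
\item the model is locally hyperbolic.
\end{enumerate}
\end{theorem}

It was observed in~\cite{KPKVB} that, within the hyperbolic family, clustering is largest at temperature zero. Theorem~\ref{thm:main} allows every latent space and every connection rule.

\subsubsection{Rigidity without homogeneity}

The geometry already follows from a lower bound on the triangle counts.

\begin{theorem}\label{thm:rigid}
Consider a model satisfying {\rm(D)} and {\rm(C)}. Suppose that for all bounded $I,J$ and all $K$, uniformly on $\{w(x)\le K\}$,
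\begin{equation}\label{eq:lower}
 T_n(x;I,J)\ge\tau(w(x);I,J)-o(1).
\end{equation}
Then the model is locally hyperbolic.
\end{theorem}

\subsubsection{Regular graphs}

When all degrees are nearly equal, we obtain a global statement about individual graphs. The cycle power $C_n^j$ is the graph on $\mathbb Z/n\mathbb Z$ that joins vertices at cyclic distance at most $j$. Its clustering tends to $3/4$ when $1\ll j\ll n$.

\begin{theorem}\label{thm:regular}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $d>0$, and let $G$ be a graph on $n$ vertices in which every vertex $v$ satisfies $|\deg v-d|\le\delta d$ and $c(v)\ge\frac34-\delta$. Call two vertices twins if their neighbourhoods differ in at most $\delta d$ vertices. Then at least one of the following holds:
\begin{enumerate}
\item some nonempty set of at most $d/\delta$ vertices has no twin outside it;
\item $G$ can be turned into a copy of $C_n^{\lfloor d/2\rfloor}$ by adding and deleting at most $\eps nd$ edges.
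\end{enumerate}
\end{theorem}

\subsection{Additional observations}

\subsubsection{The role of the assumptions}

The first alternative in Theorem~\ref{thm:regular} is needed, as disjoint cliques show. The bound on $c(v)$ cannot be replaced by a bound on $c(G)$. To see this, arrange many cliques of size $d$ in a cycle. Between consecutive cliques add $M$ vertices, $1\ll M\ll d$, whose neighbourhoods move from one clique to the next in steps of $d/M$ vertices. Then there is a single twin class and $c(G)\to1$.

Apart from identifying the limits with those of~\cite{FHMS}, we only use that $m$ is a finite measure on $[1,\infty)$ with a positive density and a finite mean. We do not obtain an explicit $\delta$ in Theorem~\ref{thm:regular}. We also leave open whether (H) and~\eqref{eq:lower} can be replaced by their versions for the total triangle count of a vertex.

\subsubsection{The transition at $\alpha=3/4$}

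It is shown in~\cite{FHMS} that $\gamma(k)$ has order $k^{2-4\alpha}$ for $\alpha<\frac34$ and order $k^{-1}$ for $\alpha>\frac34$; see also~\cite{SHL}. These are the largest orders that the degrees permit. Indeed, $A(a,b,c)$ lies between $\frac34\min(ab,bc,ca)$ and $\min(ab,bc,ca)$, and the latter is the bound that follows from the degrees alone. Hence $\tau(w)/(\xi w)^2$ lies between $\frac34$ and $1$ times $w^{-1}\E\min(w,w_1,w_2)$, where $w_1,w_2$ are independent with law proportional to $w'm(dw')$. Their minimum has finite mean exactly when $\alpha>\frac34$. So the exponents come from the degrees, while the geometry is encoded in the constants.

\subsubsection{Related inequalities}

On $\R$, the bound $A(a,b,c)$ is the Riesz--Sobolev inequality, whose cases of equality were determined by Burchard~\cite{Bu}. For connected groups, related inequalities and inverse theorems are due to Kemperman~\cite{Ke}, Tao~\cite{Tao}, Christ and Iliopoulou~\cite{CI}, and Jing and Tran~\cite{JT}. From that literature we borrow the idea of combining submodularity with an intermediate value argument. There it is applied to translates of an arbitrary set. Here there are no translations, and only neighbourhoods can be moved. The uncrossing of cuts is in the spirit of Hamidoune's isoperimetric method~\cite{Ha}. The view of a clustered neighbourhood as a small cut appears in Gleich and Seshadhri~\cite{GS}, and the distance $\|N_x-N_y\|$ is the neighbourhood distance of Lov\'asz and Szegedy~\cite{LS}.

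\subsection{Outline of the paper}

Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:upper} proves the upper bound on triangle counts. Section~\ref{sec:line} contains the main step, which constructs a coordinate on a regular model with clustering $3/4$. We deduce Theorem~\ref{thm:regular} in Section~\ref{sec:regular}. In Section~\ref{sec:hyp} we apply the main step to the vertices of smallest weight and extend the coordinate to all weights, proving Theorem~\ref{thm:rigid}. Theorem~\ref{thm:main} follows in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fuzzy sets and cuts}

A \emph{fuzzy set} in a finite measure space $(\Omega,\mu)$ is a measurable function $f:\Omega\to[0,1]$. We write $\|\cdot\|$ for the $L^1$ norm, and
\[
 |f|=\int f\,d\mu,\qquad f\cup g=f+g-fg,\qquad f\setminus g=f(1-g).
\]
Given a kernel $W$, we put
\[
 e(f,g)=\iint f(y)W(y,z)g(z)\,\mu(dy)\mu(dz),\qquad \partial f=e(f,1-f).
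\]
Thus $|N_yf|$ is the degree of $y$ into $f$, and $e(N_x,N_x)$ counts the triangles at $x$. Nothing essential is lost by thinking of ordinary sets in a graph on first reading.

\begin{lemma}
For all fuzzy sets,
\begin{align}
 e(f\cup g,f'\cup g')+e(fg,f'g')&\ge e(f,f')+e(g,g'),\label{eq:super}\\
 \partial f+\partial g&=\partial(fg)+\partial(f\cup g)+2e(f\setminus g,g\setminus f),\label{eq:sub}\\
 \partial f+\partial g&\ge\partial(f\setminus g)+\partial(g\setminus f).\label{eq:posi}
\end{align}
\end{lemma}

\begin{proof}
Expand in the four parts $fg$, $f\setminus g$, $g\setminus f$ and $1-f\cup g$. This gives~\eqref{eq:sub}, and shows that the two sides of~\eqref{eq:super} differ by $e(f\setminus g,g'\setminus f')+e(g\setminus f,f'\setminus g')$. For~\eqref{eq:posi}, apply~\eqref{eq:sub} to $f$ and $1-g$.
\end{proof}

Inequality~\eqref{eq:super} also holds for a kernel between two different spaces.

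\subsection{Asymptotic conventions}

From Section~\ref{sec:line} on, all spaces, points and fuzzy sets depend on $n$, while lengths of tubes and other integer parameters are fixed. We write $a\approx b$ for $a=b+o(1)$, and $a\lesssim b$ for $a\le b+o(1)$. Our hypotheses pass to subsequences, so every lemma may be used along a subsequence. A statement proved for all sequences of points in a given range holds uniformly in that range. An indicator such as $\ind{|u-u'|\le1}$ is zero if $u$ or $u'$ is $\infty$.

\section{An upper bound on triangle counts}\label{sec:upper}

\begin{proposition}\label{prop:RS}
For all $a,b,c,D,\eta>0$ there are $\eps,\Lambda>0$ with the following property. Let $W:Y\times Z\to[0,1]$ be a kernel between finite measure spaces, whose row and column integrals are at most $c$. Let $K$ be a measure space of mass at least $\Lambda$. Let $f_x$ and $g_x$, $x\in K$, be measurable families of fuzzy sets in $Y$ and $Z$ with
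\[
 |f_x|\le a,\qquad |g_x|\le b,\qquad \int_Kf_x(y)\,dx\le D\quad(y\in Y).
\]
Suppose that any two points of $K$ are joined by a finite chain whose consecutive points satisfy $\|f_x-f_{x'}\|\le\eps$. Then $e(f_x,g_x)\le A(a,b,c)+\eta$ for some $x\in K$.
\end{proposition}

\begin{proof}
We always have $e(f_x,g_x)\le\min(ab,bc,ca)$, so we may assume that $a,b,c$ satisfy the strict triangle inequalities. Put $p=(b+c-a)/2$ and $q=(a+c-b)/2$. Then $0<p<b$, $0<q<a$, $p+q=c$, and $A:=A(a,b,c)=pa+qb-pq\ge qb$. Define
\[
 \Phi(f,g)=p|f|+q|g|-e(f,g).
\]
Since $e(f,g)\le c\min(|f|,|g|)$ and $e(f,g)\le|f||g|$, we have
\begin{equation}\label{eq:Phi}
 \Phi(f,g)\ge0,\qquad \Phi(f,g)\ge pq-(|f|-q)(|g|-p).
\end{equation}
Suppose that $e(f_x,g_x)>A+\eta$ for all $x$. Then $\Phi(f_x,g_x)\le pq-\eta$ for all $x$. We shall take unions of these pairs until $\Phi$ becomes negative.

Let $M=2bc/\eta$, $\eps=\eta/(2b)$ and $j_0=\lfloor2acM/\eta\rfloor+1$, and take $\Lambda>Da(M+j_0)/q$. Fix $x_0\in K$, and put $F_0=\ind{f_{x_0}>1/M}$ and $H_0=0$. Then $|F_0|\le Ma$ and $\Phi(F_0,H_0)\le acM$. Also
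\[
 A+\eta<e(f_{x_0},g_{x_0})\le b|F_0f_{x_0}|+bc/M,
\]
so $|F_0f_{x_0}|>q$.

Suppose that $j<j_0$ and that we have constructed $F_j\ge F_0$ and $H_j$, with $|F_j|\le(M+j)a$. Since $\int_K|F_jf_x|\,dx\le D|F_j|<q\Lambda$, some $x$ has $|F_jf_x|<q$. On a chain from $x_0$ to this point we find $x$ for which $|F_jf_x|$ is within $\eps$ of $q$. By~\eqref{eq:Phi}, $\Phi(F_jf_x,H_jg_x)\ge pq-\eps b$. Put $F_{j+1}=F_j\cup f_x$ and $H_{j+1}=H_j\cup g_x$. By~\eqref{eq:super},
\[
 \Phi(F_{j+1},H_{j+1})\le\Phi(F_j,H_j)+\Phi(f_x,g_x)-\Phi(F_jf_x,H_jg_x)\le\Phi(F_j,H_j)-\eta/2 .
\]
Hence $\Phi(F_{j_0},H_{j_0})<0$, contradicting~\eqref{eq:Phi}.
\end{proof}

\begin{lemma}\label{lem:ceiling}
Under {\rm(D)}, {\rm(H)} and {\rm(C)}, we have $T(w;I,J)\le\tau(w;I,J)$ for all $w\ge1$ and all bounded $I,J$.
\end{lemma}

\begin{proof}
Let $I_0=[w,w_0]$ with $w_0>w$, and let $w_1=\sup I$ and $w_2=\sup J$. Take $Y=\Omega_I$ with the measure $\mu/m(I)$ and $Z=\Omega_J$ with the measure $\mu/m(J)$. Let $f_x$ and $g_x$ be the restrictions of $N_x$, and let $K$ be an $\eps m(I)$-class of $\Omega_{I_0}$, with the measure $\mu$. By (D) and (C), Proposition~\ref{prop:RS} applies for large $n$, with any $\eta>0$ and any $a>2w_0w_1$, $b>2w_0w_2$, $c>2w_1w_2$. Using (H) and then letting $w_0\downarrow w$, we get
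\[
 T(w;I,J)\le m(I)m(J)A(2ww_1,2ww_2,2w_1w_2).
\]
Now $T$ is additive in $I$ and in $J$. Subdividing both intervals gives upper bounds that converge to $\tau(w;I,J)$.
\end{proof}

\section{Regular models with clustering $3/4$}\label{sec:line}

In this section $(\Omega,\mu,W)$ is a sequence of finite measure spaces with symmetric kernels such that
\begin{itemize}
\item[(R1)] $|N_x|\approx1$, uniformly in $x$;
\item[(R2)] $e(N_x,N_x)\gtrsim\frac34$, uniformly in $x$;
\item[(R3)] for every $\eps>0$, the infimum of the measures of the $\eps$-classes of $\Omega$ tends to infinity.
\end{itemize}
All fuzzy sets denoted by capital letters have bounded measure. By (R1), $\partial V\approx|V|-e(V,V)$. In particular $\partial V\gtrsim|V|(1-|V|)$, and (R2) says that $\partial N_x\lesssim\frac14$.

A \emph{chart} is a sequence of measurable maps $\varphi:\Omega\to\R\cup\{\infty\}$ such that $\varphi_*\mu$ converges vaguely to Lebesgue measure on $\R$ and, for every $L$,
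\[
 \int_{|\varphi(y)|\le L}\big\|N_y-\ind{|\varphi-\varphi(y)|\le1/2}\big\|\,\mu(dy)\longrightarrow0 .
\]

\begin{proposition}\label{prop:chart}
For every $x=x_n$ there is a chart $\varphi$ with $\|N_x-\ind{|\varphi|\le1/2}\|\to0$.
\end{proposition}

\begin{proposition}\label{prop:interval}
Let $\varphi$ be a chart, and suppose that $|S|\to\ell\ge1$ and $\partial S\lesssim\frac14$. Then every subsequence has a further subsequence along which either $|S\ind{|\varphi|\le L}|\to0$ for all $L$, or $\|S-\ind{|\varphi-u|\le\ell/2}\|\to0$ for some $u\in\R$.
\end{proposition}

We first build a long row of near-cliques of measure $\frac12$. We then show that the edges between consecutive cliques follow a threshold rule, and read off the chart.

\subsection{Blocks and tubes}

\begin{lemma}\label{lem:bisect}
Suppose that $V\ge V_0$, where $|V_0|\gtrsim1$ and $\partial V_0\lesssim\frac14$. Then there is $x$ with $|N_xV|\approx\frac12$.
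\end{lemma}

\begin{proof}
The average of $|N_yV_0|$ with respect to $V_0\mu$ is $e(V_0,V_0)/|V_0|\gtrsim\frac34$. So for large $n$ some $y$ has $|N_yV|>\frac12$. Since $\int|N_xV|\,\mu(dx)\approx|V|$, condition (R3) shows that the $\eps$-class of $y$ contains a point $x$ with $|N_xV|<\frac12$. On a chain of twins between the two, $|N_xV|$ comes within $\eps$ of $\frac12$. Let $\eps\to0$ slowly.
\end{proof}

\begin{lemma}\label{lem:iso}
If $|V|\approx k/2$ for an integer $k\ge1$, then $\partial V\gtrsim\frac14$.
\end{lemma}

\begin{proof}
For $k=1$ this follows from $\partial V\gtrsim|V|(1-|V|)$. Let $k\ge2$, and suppose that $\partial V\le\frac14-\eta$ along a subsequence, with $\eta>0$. Lemma~\ref{lem:bisect} gives $U=N_x$ with $|UV|\approx\frac12$. Then $|U\setminus V|\approx\frac12$, so $\partial(U\setminus V)\gtrsim\frac14\gtrsim\partial U$. By~\eqref{eq:posi}, $\partial(V\setminus U)\lesssim\frac14-\eta$. This contradicts the case $k-1$.
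\end{proof}

A \emph{block} is a fuzzy set $B$ with $|B|\approx\frac12$ and $\partial B\approx\frac14$, so that $e(B,B)\approx|B|^2$. For any fuzzy sets $f,g$ we then have
\begin{equation}\label{eq:clique}
 e(Bf,Bg)\approx|Bf||Bg|,
\end{equation}
because $0\le|Bf||Bg|-e(Bf,Bg)\le|B|^2-e(B,B)$. A \emph{tube} is a list of blocks $B_1,\dots,B_k$ with $V=\sum B_i\le1$, such that
\[
 e(B_i,B_{i+1})\approx\tfrac18,\qquad e(B_i,B_j)\approx0\quad\text{for }|i-j|\ge2 .
\]
It follows that $\partial V\approx\frac14$. For an \emph{inner} block, meaning $1<i<k$, it also follows that
\begin{equation}\label{eq:inner}
 e(B_i,\,1-B_{i-1}-B_i-B_{i+1})\approx0 .
\end{equation}

\begin{lemma}\label{lem:grow}
\begin{enumerate}
\item[(a)] For every $x$ there is a tube $B_1,B_2,B_3$ with $N_x=B_1+B_2$.
\item[(b)] Let $B_1,\dots,B_k$ be a tube with $k\ge3$ and sum $V$, and let $U=N_y$ satisfy $|UV|\approx\frac12$. Then $|UB_1||UB_k|\approx0$. If $|UB_1|\approx0$, then $B_1,\dots,B_k,U\setminus V$ is a tube.
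\end{enumerate}
In particular, every tube of length at least three can be extended at one of its ends, which may depend on $n$.
\end{lemma}

\begin{proof}
Let $V$ be either $N_x$ or the sum of the tube, and let $U=N_y$ satisfy $|UV|\approx\frac12$. Such a $y$ exists by Lemma~\ref{lem:bisect}. Put $D=UV$ and $E=U\setminus V$. Lemma~\ref{lem:iso} applies to each of $U$, $V$, $D$, $E$, $V\setminus U$ and $V\cup U$, while $\partial U+\partial V\lesssim\frac12$. By~\eqref{eq:sub} and~\eqref{eq:posi}, all six cuts are $\approx\frac14$ and $e(V\setminus U,E)\approx0$. So $D$ and $E$ are blocks. From $\partial U=\partial D+\partial E-2e(D,E)$ we get $e(D,E)\approx\frac18$.

If $V=N_x$, then $V\setminus U$ is also a block, and $e(V\setminus U,D)\approx\frac18$ in the same way. The tube $V\setminus U,D,E$ proves (a).

For (b), apply~\eqref{eq:clique} to $D=\sum UB_i$. This gives $|UB_1||UB_k|\approx e(UB_1,UB_k)\approx0$. We have $e(V,E)\approx\frac18$, and inner blocks contribute $o(1)$ to this by~\eqref{eq:inner}. If $|UB_1|\approx0$, then also $e(B_1,E)\lesssim|UB_1|+e(V\setminus U,E)\approx0$. Hence $e(B_k,E)\approx\frac18$.
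\end{proof}

A neighbourhood cannot meet two distant parts of a tube.

\begin{lemma}\label{lem:near}
Let $B_1,\dots,B_k$ be a tube, $4\le i\le k-3$ and $|j-i|>3$. Then $|N_xB_i||N_xB_j|\approx0$ for every $x$.
\end{lemma}

\begin{proof}
By~\eqref{eq:clique} and~\eqref{eq:inner}, if $P$ is any block and $|PB_h|$ is bounded away from zero for an inner $h$, then $|P(1-B_{h-1}-B_h-B_{h+1})|\approx0$.

By Lemma~\ref{lem:grow}(a), $N_x=P+Q$ for blocks with $e(P,Q)\approx\frac18$. Passing to a subsequence, we may assume that $|PB_i|$ is bounded away from zero. Then $P$ is carried by $B_{i-1},B_i,B_{i+1}$, up to $o(1)$. Since $e(P,Q)\approx\frac18$, equation~\eqref{eq:inner} gives $|Q(B_{i-2}+\dots+B_{i+2})|\gtrsim\frac18$. So $Q$ is carried by $B_{i-3},\dots,B_{i+3}$, up to $o(1)$.
\end{proof}

\subsection{The edges between consecutive blocks}

Given a tube, let $d_j(y)=|N_yB_j|$. In $L^1(B_i\mu)$ we have $d_i\approx\frac12$, and $d_j\approx0$ for $|j-i|\ge2$. If $i$ is inner, then also
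\begin{equation}\label{eq:sumd}
 d_{i-1}+d_{i+1}\approx\tfrac12\quad\text{in }L^1(B_i\mu).
\end{equation}
For $|i-j|=1$ put $P_{ij}=\int B_id_j^2\,d\mu$. Since $\int B_id_{i\pm1}\,d\mu\approx\frac18$, equation~\eqref{eq:sumd} gives $P_{i,i-1}\approx P_{i,i+1}$ for inner $i$.

We call $B_i$ \emph{uniform} if the image of $B_i\mu$ under $d_j$, where $B_j$ is an adjacent block, converges weakly to Lebesgue measure on $[0,\frac12]$. By~\eqref{eq:sumd}, the choice of $j$ does not matter. In that case $P_{ij}\approx\frac1{24}$.

\begin{lemma}\label{lem:three}
For inner $i$ we have $P_{i-1,i}+P_{i,i+1}+P_{i+1,i}\gtrsim\frac18$.
\end{lemma}

\begin{proof}
On average over $y$ with respect to $B_i\mu$, the function $N_y$ is within $o(1)$ of $N_yB_{i-1}+B_i+N_yB_{i+1}$ in $L^1$. Hence, on average,
\[
 \tfrac34\lesssim e(N_y,N_y)\lesssim d_{i-1}(y)^2+\tfrac14+d_{i+1}(y)^2+2e(N_yB_{i-1},B_i)+2e(N_yB_{i+1},B_i).
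\]
By Fubini, $\int B_i(y)e(N_yB_j,B_i)\,\mu(dy)=P_{ji}$. Integrating gives $\frac38\lesssim\frac18+2(P_{i,i+1}+P_{i-1,i}+P_{i+1,i})$.
\end{proof}

\begin{lemma}\label{lem:seed}
In a tube of length $20$, every subsequence has a further subsequence along which $B_6$ or $B_{15}$ is uniform.
\end{lemma}

\begin{proof}
For inner $i$ and $B\le B_i$, consider the cut
\[
 h_i(B)=e(B_{i-1}+B,\ B_i-B+B_{i+1}),
\]
and let $h_i$ be its infimum over $B$. We claim that $\max(h_i,h_j)\gtrsim\frac18$ for $i\in\{5,6,7\}$ and $j\in\{14,15,16\}$.

Take $B\le B_i$ and $B'\le B_j$, and let $V=(B_i-B)+B_{i+1}+\dots+B_{j-1}+B'$. Lemma~\ref{lem:bisect}, with $V_0=B_9+B_{10}$, gives $U=N_x$ with $|UV|\approx\frac12$. By (R2), $e(UV,U\setminus V)\gtrsim\frac18$. Up to $o(1)$, every edge between $V$ and $1-V$ is counted by $h_i(B)$ or by $h_j(B')$. Therefore
\[
 \tfrac18\lesssim\min\big(h_i(B),|U(B_{i-1}+B_i)|\big)+\min\big(h_j(B'),|U(B_{j-1}+B_j)|\big).
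\]
By Lemma~\ref{lem:near}, the smaller of the two measures on the right is $o(1)$. The claim follows.

Passing to a subsequence, we have $h_i\gtrsim\frac18$ for all three indices $i$ in one of the two triples. Fix such an $i$. For $B\le B_i$ with $|B|=s$, equations~\eqref{eq:clique} and~\eqref{eq:sumd} give
\[
 h_i(B)\approx\Big(\tfrac18-\int Bd_{i-1}\,d\mu\Big)+s(\tfrac12-s)+\Big(\tfrac s2-\int Bd_{i-1}\,d\mu\Big).
\]
Thus $\int Bd_{i-1}\,d\mu\lesssim s(1-s)/2$. Taking $B=B_i\ind{d_{i-1}>\theta}$, we find, uniformly for $0\le\theta\le\frac12$,
\begin{equation}\label{eq:convex}
 \int B_i(d_{i-1}-\theta)_+\,d\mu\lesssim\frac{s(1-s)}2-\theta s\le\frac12\Big(\frac12-\theta\Big)^2 .
\end{equation}
Integrating over $\theta$ gives $P_{i,i-1}\lesssim\frac1{24}$. By Lemma~\ref{lem:three} at the middle index of the triple, these three bounds are asymptotic equalities. Hence, for the middle index, every weak limit $\sigma$ of $(d_{i-1})_*(B_i\mu)$ satisfies $\int(u-\theta)_+\,\sigma(du)=\frac12(\frac12-\theta)^2$ for $0\le\theta\le\frac12$. As $\sigma$ has mass $\frac12$, it is Lebesgue measure on $[0,\frac12]$.
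\end{proof}

\begin{lemma}\label{lem:spread}
Let $B_i$ be a uniform inner block and $j=i\pm1$. Then $B_j$ is uniform, and
\begin{equation}\label{eq:half}
 \iint B_i(y)B_j(z)\big|W(y,z)-\ind{d_j(y)+d_i(z)>1/2}\big|\,\mu(dy)\mu(dz)\approx0 .
\end{equation}
\end{lemma}

\begin{proof}
For both values of $j$,
\[
 P_{ji}=\iint B_i(y)B_i(y')|B_jN_yN_{y'}|\,\mu(dy)\mu(dy')
 \le\iint B_i(y)B_i(y')\min\big(d_j(y),d_j(y')\big)\,\mu(dy)\mu(dy')\approx\frac1{24}.
\]
By Lemma~\ref{lem:three}, this is an asymptotic equality. Restricting the difference to $d_j(y)<d_j(y')$, we obtain
\begin{equation}\label{eq:nested}
 \iiint B_i(y)B_i(y')B_j(z)\ind{d_j(y)<d_j(y')}W(y,z)\big(1-W(y',z)\big)\,\mu(dy)\mu(dy')\mu(dz)\approx0 .
\end{equation}
Let $H_z=\ind{d_j>1/2-d_i(z)}$, and put $\delta_1(z)=|B_iN_z(1-H_z)|$ and $\delta_2(z)=|B_i(1-N_z)H_z|$. The left side of~\eqref{eq:nested} is at least $\int B_j\delta_1\delta_2\,d\mu$. Since $B_i$ is uniform, $\delta_1(z)-\delta_2(z)=d_i(z)-|B_iH_z|\approx0$, uniformly in $z$. So $\delta_1$ and $\delta_2$ tend to zero in $L^2(B_j\mu)$, which proves~\eqref{eq:half}.

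Integrating over $z$ in~\eqref{eq:half} shows that $d_j\approx\Psi(d_j)$ in $L^1(B_i\mu)$, where $\Psi(u)=|B_j\ind{d_i>1/2-u}|$. As $\Psi$ is nondecreasing and $B_i$ is uniform, $\Psi(u)\to u$ for $0<u<\frac12$. Thus $B_j$ is uniform.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:chart}}

By Lemma~\ref{lem:grow}, $N_x$ is the sum of two consecutive blocks in a tube of length $20$. By Lemmas~\ref{lem:seed} and~\ref{lem:spread}, all blocks of this tube are uniform.

Such a tube can be extended at whichever end we choose. Indeed, if its last block $B_h$ is uniform, then some $y$ has $d_h(y)\approx\frac12$ and $d_j(y)\approx0$ for all $j<h$. Lemma~\ref{lem:grow}(b) with $U=N_y$ adds a block after $B_h$, and the new block is uniform by Lemma~\ref{lem:spread}. The same applies at the first block.

So for each fixed $k$ we obtain a tube $B_{-k},\dots,B_k$ with sum $V$, such that $N_x=B_0+B_1$, all blocks are uniform, and~\eqref{eq:half} holds for all consecutive blocks. Define
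\[
 \varphi(y)=\frac12\sum_{j=-k}^kj\,d_j(y)-\frac14\qquad\text{if }\sum_{|j|<k}d_j(y)\ge\frac34,
\]
and $\varphi(y)=\infty$ otherwise. By~\eqref{eq:inner} and Markov's inequality, $\{\varphi\ne\infty\}$ has measure $o(1)$ under $(1-V)\mu$. The same holds under $B_{\pm k}\mu$, since there the sum in the condition is at most $\frac12+o(1)$ off a set of measure $o(1)$. For $|i|\le k-2$, equation~\eqref{eq:sumd} gives
\[
 \varphi\approx\tfrac i2-d_{i-1}\approx\tfrac{i-1}2+d_{i+1}\quad\text{in measure under }B_i\mu .
\]
For $|i|=k-1$ this holds wherever $\varphi$ is finite. Thus, for $|i|\le k-2$, the image of $B_i\mu$ tends to Lebesgue measure on $[\frac{i-1}2,\frac i2]$. In particular $\|N_x-\ind{|\varphi|\le1/2}\|\to0$.

For $y$ in $B_i$ and $z$ in $B_{i-1}$ we have $\varphi(y)-\varphi(z)\approx1-d_{i-1}(y)-d_i(z)$. So~\eqref{eq:half} says that $W(y,z)\approx\ind{|\varphi(y)-\varphi(z)|\le1/2}$ in $L^1$ on this pair of blocks. The same holds within one block, where both sides are $\approx1$. It also holds between non-consecutive blocks, and between an inner block and $1-V$, where both sides are $\approx0$. Hence $\varphi$ has the properties of a chart on $[-L,L]$ for $L\le k/2-3$. Letting $k=k_n\to\infty$ slowly enough finishes the proof.\qed

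\subsection{Proof of Proposition~\ref{prop:interval}}

Let $\iota(\ell)=\ell(1-\ell)$ for $\ell\le\frac12$, and $\iota(\ell)=\frac14$ for $\ell\ge\frac12$. For an integrable $g:\R\to[0,1]$ put
\[
 \partial_\R g=\iint_{|u-u'|\le1/2}g(u)(1-g(u'))\,du\,du'.
\]

\begin{lemma}\label{lem:real}
If $\int g=\ell$, then $\partial_\R g\ge\iota(\ell)$. If $\ell>\frac12$ and equality holds, then $g$ is almost everywhere the indicator of an interval.
\end{lemma}

\begin{proof}
Let $F(u)=\int_{-\infty}^ug$. Then
\[
 \ell-\partial_\R g=2\int g(u)\big(F(u+\tfrac12)-F(u)\big)du\le2\int g(u)\min\big(\tfrac12,\ell-F(u)\big)du=\ell-\iota(\ell).
\]
Suppose that equality holds and $\ell>\frac12$. By continuity, whenever $u$ is in the support of $g(u)du$ and $F(u)\le\ell-\frac12$, we have $g=1$ almost everywhere on $[u,u+\frac12]$. In particular the support is bounded below. Starting from its minimum and applying this fact repeatedly, we find that $g=1$ on an interval of length $\ell$.
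\end{proof}

Given a chart $\varphi$ and a fuzzy set $S$, we may pass to a subsequence along which $\varphi_*(S\mu)$ converges vaguely, to a measure with density $g:\R\to[0,1]$. Put $S_L=S\ind{|\varphi|\le L}$. By the definition of a chart, if first $n\to\infty$ and then $L\to\infty$,
\begin{equation}\label{eq:limits}
 e(S_L,1-S)\to\partial_\R g,\qquad e(S_L,S-S_L)\to0 .
\end{equation}

We first show that every $S$ of bounded measure satisfies
\begin{equation}\label{eq:fulliso}
 \partial S\gtrsim\iota(|S|).
\end{equation}
We may assume that $|S|$ converges, and that its limit exceeds $\frac12$. If $\partial S\le\frac14-\eta$ along a subsequence, then $e(S,S)/|S|\gtrsim\frac12+2\eta$, so some $y$ has $|N_yS|\gtrsim\frac12+2\eta$. In the chart that Proposition~\ref{prop:chart} provides at $y$, we then have $\int g>\frac12$. By~\eqref{eq:limits} and Lemma~\ref{lem:real}, $\partial S\gtrsim\frac14$ along a further subsequence. This contradiction proves~\eqref{eq:fulliso}.

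Now let $\varphi$ and $S$ be as in the proposition, and put $\ell'=\int g$. If $\ell'=0$, the first alternative holds. Otherwise write
\[
 \partial S=e(S_L,1-S)+\partial(S-S_L)-e(S_L,S-S_L).
\]
By~\eqref{eq:limits}, \eqref{eq:fulliso} and Lemma~\ref{lem:real},
\[
 \tfrac14\ge\partial_\R g+\iota(\ell-\ell')\ge\iota(\ell')+\iota(\ell-\ell').
\]
One of $\ell'$ and $\ell-\ell'$ is at least $\frac12$, so the other is zero. Hence $\ell'=\ell$, and $g$ is the indicator of an interval $J$. Finally, $|S|$, $\mu(\varphi\in J)$ and $|S\ind{\varphi\in J}|$ all tend to $\ell$, which gives the second alternative.\qed

\section{Proof of Theorem~\ref{thm:regular}}\label{sec:regular}

Suppose that the theorem fails for some $\eps$, and take counterexamples with $\delta\to0$. Since the first alternative fails, all twin classes have more than $d/\delta$ vertices, and so $n/d\to\infty$. Also $d\ge1/\delta$: otherwise twins have equal neighbourhoods, and a class has at most $(1+\delta)d$ vertices. With $W$ the adjacency matrix and $\mu$ the counting measure divided by $d$, conditions (R1)--(R3) hold. Let $\varphi_x$ be the charts of Proposition~\ref{prop:chart}, chosen with errors uniform in $x$.

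Fix an integer $r\ge2$ and $\eta>0$. Let $W^r$ be the $r$-th iterate of the kernel, and let $g_r$ be the $r$-th convolution power of $\mathbf 1_{[-1/2,1/2]}$. The definition of a chart gives $\|W^r(x,\cdot)-g_r\circ\varphi_x\|\to0$, by induction on $r$. The function $g_r$ is even and strictly decreasing on $[0,r/2]$. So the set
\[
 S(x)=\{y:W^r(x,y)>g_r(r/4)\}
\]
differs from $\{|\varphi_x|\le r/4\}$ in $o(d)$ vertices. It has $(r/2+o(1))d$ elements, and $y\in S(x)$ if and only if $x\in S(y)$.

Order $S(x)$ by the values of $\varphi_x$, breaking ties arbitrarily. Call an edge \emph{bad for $x$} if exactly one of its ends is in $S(x)$, or if both are and their positions differ by more than $(\frac12+\eta)d$. Since $\varphi_x$ is a chart, at most $(\frac14+o(1))d^2$ edges are bad for $x$.

We now use a random partition, as in~\cite{CKR}. Take a uniformly random ranking of the vertices, and assign each $y$ to the first $x$ in $S(y)$. List the resulting classes one after another, each in the order of the corresponding $S(x)$. If the ends of an edge $yz$ are more than $(\frac12+\eta)d$ apart in this list, then $yz$ is bad for the first element of $S(y)\cup S(z)$. A given vertex is that first element with probability at most $(2+o(1))/(rd)$. So for some ranking, there are at most $(\frac1{2r}+o(1))nd$ such edges.

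Place $C_n^{\lfloor d/2\rfloor}$ on this list. It contains all but $(\frac1{2r}+\eta+o(1))nd$ edges of $G$. Both graphs have $(\frac12+o(1))nd$ edges, so they differ in at most $(\frac1r+2\eta+o(1))nd$ edges. For large $r$ and small $\eta$ this is a contradiction.\qed

\section{From the line to the hyperbolic plane: proof of Theorem~\ref{thm:rigid}}\label{sec:hyp}

\subsection{Layers and the coordinate}

For $s\ge1$, let $I_s$ be the interval of the form $[i2^{-j},(i+1)2^{-j})$ that contains $s$. \emph{Layer $s$} is the set $\Omega_{I_s}$ with the measure $\mu_s=\mu/m(I_s)$. We write $|\cdot|_s$ and $\|\cdot\|_s$ for the corresponding integral and norm. Let $j=j_n\to\infty$ slowly enough. Then (D) and~\eqref{eq:lower} give, uniformly for bounded $w(v)$, $r$ and $s$,
\begin{align}
 |N_v|_s&\approx2w(v)s,\label{eq:deg}\\
 \iint W(v,y)W(v,z)W(y,z)\,\mu_r(dy)\mu_s(dz)&\gtrsim A\big(2w(v)r,2w(v)s,2rs\big).\label{eq:tri}
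\end{align}
By (C), we can also ensure that layer $1$, with the measure $\mu_1/2$, satisfies (R3).

Suppose that $w(v)\to t$. In this space, $N_v$ has measure $\approx t$, and $e(N_v,N_v)\gtrsim A(2t,2t,2)/4=t-\frac14$. Taking $t=1$ shows that (R1) and (R2) hold. For general $t$, it shows that Proposition~\ref{prop:interval} applies to $N_v$.

Let $x=x_n$ have bounded weight. As in Lemma~\ref{lem:bisect}, some $y$ in layer $1$ has $|N_xN_y|_1\ge1$. Let $\varphi$ be twice the chart at $y$ from Proposition~\ref{prop:chart}. Then $\varphi_*\mu_1\to\Leb$, and within layer $1$ the connection rule is asymptotically $|\varphi-\varphi'|\le1$.

For each $v\in\Omega$, maximise $|N_v\ind{|\varphi-u|\le w(v)}|_1$ over $u\in n^{-1}\mathbb Z\cap[-n,n]$. Let $X(v)$ be the smallest maximiser if the maximum is at least $1$, and let $X(v)=\infty$ otherwise. Proposition~\ref{prop:interval} gives the following for every sequence $v$ of bounded weight.
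\begin{enumerate}
\item[(a)] If $X(v)$ is bounded, then $\|N_v-\ind{|\varphi-X(v)|\le w(v)}\|_1\to0$.
\item[(b)] If $|X(v)|\to\infty$, then $|N_v\ind{|\varphi|\le L}|_1\to0$ for every $L$.
\end{enumerate}
By the choice of $y$ and by (b), $X(x)$ is bounded. By the definition of $X$,
\begin{equation}\label{eq:dom}
 \mu_s(|X|\le L)\le\int_{|\varphi(z)|\le L+s+1}|N_z|_s\,\mu_1(dz)=O(1),
\end{equation}
uniformly for bounded $s$ and $L$.

Put $X_1=\varphi$, and $X_s=X$ for irrational $s>1$. For $r$ and $s$ equal to $1$ or irrational, and real $t\ge1$, consider the following two statements.
\begin{itemize}
\item[$\mathcal P(t,s)$:] If $w(v)\to t$ and $X(v)$ is bounded, then $\|N_v-\ind{|X_s-X(v)|\le ts}\|_s\to0$. This is required along every subsequence.
\item[$\mathcal Q(r,s)$:] For every $L$, $\displaystyle\int_{|X_r(y)|\le L}\|N_y-\ind{|X_s-X_r(y)|\le rs}\|_s\,\mu_r(dy)\to0$.
\end{itemize}
By (a), $\mathcal P(t,1)$ holds for all $t$. By~\eqref{eq:dom}, $\mathcal P(r,s)$ implies $\mathcal Q(r,s)$ when $r$ is irrational.

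\subsection{The density in each layer}

\begin{lemma}\label{lem:density}
If $s>1$ is irrational, then $X_*\mu_s\to\Leb$ vaguely, and $\mathcal Q(1,s)$ holds.
\end{lemma}

\begin{proof}
By~\eqref{eq:dom} we may suppose that $X_*\mu_s$ converges vaguely to a locally finite measure $\sigma$. Let $\chi=\mathbf 1_{[-s,s]}$. By (a) and~\eqref{eq:dom}, for all $L$ and $L'$,
\begin{equation}\label{eq:window}
 \int_{|\varphi(z)|\le L}\int_{|X(y)|\le L'}\big|W(z,y)-\chi(\varphi(z)-X(y))\big|\,\mu_s(dy)\mu_1(dz)\to0 .
\end{equation}
For $z$ in layer $1$ we have $|N_z|_s\approx2s$. Integrating this against a nonnegative test function of $\varphi(z)$, and using~\eqref{eq:window}, gives
\begin{equation}\label{eq:conv1}
 \chi*\sigma\le2s=\int\chi\qquad\text{almost everywhere.}
\end{equation}

Next consider the triangles at $z$ whose other corners lie in layers $1$ and $s$. Their count is $\int W(z,y)|N_zN_y|_1\,\mu_s(dy)$. Let $\psi(u)$ be the length of $[-1,1]\cap[u-s,u+s]$, with $\psi(\infty)=0$. On average over $z$ with $|\varphi(z)|\le L$, the function $N_z$ is close to $\ind{|\varphi-\varphi(z)|\le1}$ on layer $1$. By (a) and (b), we may therefore replace $|N_zN_y|_1$ by $\psi(\varphi(z)-X(y))$, with an error that is uniform in $y$ and $o(1)$ on average over $z$. Since $\psi$ has compact support, \eqref{eq:tri} and~\eqref{eq:window} give
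\begin{equation}\label{eq:conv2}
 (\chi\psi)*\sigma\ge A(2,2s,2s)=4s-1=\int\chi\psi\qquad\text{almost everywhere.}
\end{equation}

Put $\lambda=\sigma-\Leb$, so that $\chi*\lambda\le0\le(\chi\psi)*\lambda$. Convolving the first inequality with $\chi\psi$ and the second with $\chi$ produces the same function. So both inequalities are equalities. From $\chi*\lambda=0$ we see that $\lambda$ has period $2s$ and mean zero. Its other Fourier frequencies are $\omega=\pi j/s$, for integers $j\ne0$. On $[-s,s]$ we have $\psi(u)=2-(|u|-s+1)_+$, and hence
\[
 \int\chi(u)\psi(u)e^{i\omega u}\,du=-2(-1)^j\,\frac{1-\cos\omega}{\omega^2}.
\]
This is nonzero because $s$ is irrational. Thus $(\chi\psi)*\lambda=0$ forces $\lambda=0$.

Finally, since $\sigma=\Leb$, the pairs in~\eqref{eq:window} with $L'>L+s$ account, on average over $z$, for the whole degree $2s+o(1)$ of $z$ into layer $s$. This gives $\mathcal Q(1,s)$.
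\end{proof}

\subsection{The connection rule}

\begin{lemma}\label{lem:step}
Let $t\ge1$, let $s>1$ be irrational, and let $r$ be $1$ or irrational, with
\[
 \Big|\frac1t-\frac1s\Big|<\frac1r<\frac1t+\frac1s .
\]
If $\mathcal P(t,r)$ and $\mathcal Q(r,s)$ hold, then so does $\mathcal P(t,s)$.
\end{lemma}

\begin{proof}
Let $w(v)\to t$, with $X(v)$ bounded. Let $\psi(u)$ be the length of $[-tr,tr]\cap[u-rs,u+rs]$, with $\psi(\infty)=0$. On layer $s$, put $f=\psi(X-X(v))$ and $\chi=\ind{|X-X(v)|\le ts}$.

In~\eqref{eq:tri}, replace $W(v,y)$ by an indicator using $\mathcal P(t,r)$, and then replace $W(y,z)$ by an indicator using $\mathcal Q(r,s)$. The errors are $o(1)$, because degrees are bounded. Since $(X_r)_*\mu_r$ and $X_*\mu_s$ tend to $\Leb$, we obtain
\[
 \int N_vf\,d\mu_s\gtrsim A(2tr,2ts,2rs)=\int_{-ts}^{ts}\psi(u)\,du\approx\int\chi f\,d\mu_s .
\]
Also $|N_v|_s\approx2ts\approx|\chi|_s$. Let $\theta=\psi(ts)$. We have $f\ge\theta$ where $\chi=1$, and $f\le\theta$ where $\chi=0$. Hence
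\[
 \int|\chi-N_v|\,|f-\theta|\,d\mu_s=\int(\chi-N_v)(f-\theta)\,d\mu_s\lesssim0 .
\]
The hypothesis says that $r|t-s|<ts<r(t+s)$, so $\psi$ is strictly decreasing near $ts$. For each $\eta>0$, the function $|f-\theta|$ is thus bounded away from zero outside the set where $|X-X(v)|$ is within $\eta$ of $ts$. That set has $\mu_s$-measure at most $4\eta+o(1)$. So $\|\chi-N_v\|_s\to0$.
\end{proof}

\begin{lemma}\label{lem:all}
The statement $\mathcal P(t,s)$ holds for all $t\ge1$ and all irrational $s>1$.
\end{lemma}

\begin{proof}
Fix $K>1$ and consider $t,s\le K$. We show by induction on $j$ that $\mathcal P(t,s)$ holds whenever $\kappa:=1/t+1/s>1-j/(2K)$. If $\kappa>1$, we apply Lemma~\ref{lem:step} with $r=1$, using Lemma~\ref{lem:density}. This is the case $j=0$.

Now let $1-(j+1)/(2K)<\kappa\le1$. Choose an irrational $r$ with $\kappa-1/(2K)<1/r<\kappa$. Then $1/r>\max(1/t,1/s)$, so $1<r<K$ and the inequalities of Lemma~\ref{lem:step} hold. Both $1/r+1/t$ and $1/r+1/s$ exceed $\kappa+1/(2K)>1-j/(2K)$. By induction $\mathcal P(t,r)$ and $\mathcal P(r,s)$ hold, and the latter gives $\mathcal Q(r,s)$. Lemma~\ref{lem:step} completes the step.
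\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By the definition of the layers, $\mu=\int\mu_s\,m(ds)$, and $m$-almost every $s$ is irrational. Lemma~\ref{lem:density}, the bound~\eqref{eq:dom} and dominated convergence show that $(X,w)_*\mu$ converges vaguely to $du\,m(dw)$.

Let $v$ be a sequence with $X(v)$ bounded and $w(v)\to t$. For irrational $s$, Lemmas~\ref{lem:density} and~\ref{lem:all} give
\[
 \big\|N_v-\ind{|X-X(v)|\le w(v)w(\cdot)}\big\|_s\to0 .
\]
By~\eqref{eq:deg} and~\eqref{eq:dom}, these norms are bounded uniformly for $s\le K+1$. Integrating over $s$ gives property (ii) of a locally hyperbolic model. Finally, subtract the bounded number $X(x)$ from $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $T(w)=\lim_{K\to\infty}T(w;[1,K],[1,K])$, and let $T_n(x)=e(N_x,N_x)$ be the full triangle count at $x$. By (D), the pairs of neighbours in which some weight exceeds $K$ contribute at most $4\xi w(x)^2\int_K^\infty w'\,m(dw')+o(1)$ to $T_n(x)$. So (H) gives $T_n(x)=T(w(x))+o(1)$, uniformly for bounded weights.

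\begin{lemma}\label{lem:lln}
Under {\rm(D)} and {\rm(H)}, $c(k;G_n)$ and $c(G_n)$ converge in probability to
\[
 \gamma'(k)=\frac1{p_k}\int\rho_k(w)\frac{T(w)}{(\xi w)^2}\,\bar m(dw)
 \qquad\text{and}\qquad\gamma'=\sum_{k\ge2}p_k\gamma'(k).
\]
\end{lemma}

\begin{proof}
Let $Y_i=c(i)\ind{\deg i=k}$, where $k\ge2$. Given that vertex $1$ has type $x$, its degree is binomial with parameters $n-1$ and $|N_x|/n$. Given also its degree, its neighbours have independent types of density $N_x/|N_x|$. Hence
\[
 \E[Y_1\mid x]=\Pee(\deg1=k\mid x)\,\frac{T_n(x)}{|N_x|^2},
\]
and (D) gives $\E Y_1\to p_k\gamma'(k)$.

The expected number of common neighbours of vertices $1$ and $2$ with weight at most $K$ is at most $n^{-2}\int_{w(z)\le K}|N_z|^2\,\mu(dz)=O(1/n)$. By (D), the probability that vertex $1$ has weight above $K$, or has a neighbour of weight above $K$, tends to zero as $n\to\infty$ and then $K\to\infty$. So with probability tending to one, vertices $1$ and $2$ are non-adjacent and have no common neighbour. Given their types, the numbers of their other neighbours are asymptotically independent Poisson variables. Given these numbers, the graphs on the two disjoint neighbourhoods are independent. Thus $\mathrm{Cov}(Y_1,Y_2)\to0$, and Chebyshev's inequality gives $n^{-1}\sum_iY_i\to p_k\gamma'(k)$ in probability.

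The same argument shows that the proportion of vertices of degree $k$ tends to $p_k$, for each $k\ge0$. This proves the first claim. The second follows by summing over $k$, since $\sum_kp_k=1$ and $0\le c(i)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ceiling}, $T(w)\le\tau(w)$ for all $w$. Comparing Lemma~\ref{lem:lln} with~\eqref{eq:gamma} gives the inequalities. It also shows that statement 1 implies statement 2.

Suppose that $\gamma'(k)=\gamma(k)$ for some $k\ge2$. As $\rho_k>0$, we have $T(w)=\tau(w)$ for almost every $w$. The difference $\tau(w;I,J)-T(w;I,J)$ is nonnegative and additive in $I$ and $J$. So for such $w$ it vanishes for all bounded $I,J$, and by continuity it vanishes for all $w$. Hence~\eqref{eq:lower} holds, and Theorem~\ref{thm:rigid} gives statement 3.

Finally, in a locally hyperbolic model we can replace the three kernels in $T_n(x;I,J)$ by indicators, using (ii), and then pass to the limit, using (i). This gives $T(w;I,J)=\tau(w;I,J)$, and therefore statement 1.
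\end{proof}

We finish with the consequence for the graph itself that was announced in the introduction.

\begin{lemma}\label{lem:local}
In a locally hyperbolic model satisfying {\rm(D)}, the ball of any fixed radius around a uniformly random vertex of $G_n$ converges in distribution to the corresponding ball around the typical point of $\Ginf$.
\end{lemma}

\begin{proof}
The weight of the root converges in law to $\bar m$. So it suffices to condition on its type $x_n$, with $w(x_n)$ convergent, and to use the coordinate $X$ at $x_n$. Let $Q_K=\{|X|\le K,\ w\le K\}$. By (i), the coordinates of the other vertices in $Q_K$ converge to the Poisson process of $\Ginf$ in that window. By (ii), the expected number of pairs in $Q_K$, including the root, that violate~\eqref{eq:rule} tends to zero.

Given $K$ and $\eta>0$, conditions (D) and (ii) provide $K'$ such that, for large $n$, the expected number of edges from $Q_K$ to the complement of $Q_{K'}$ is less than $\eta$. The same is true in $\Ginf$. Iterating this $r$ times shows that the ball of radius $r$ lies in a fixed window with probability arbitrarily close to one.
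\end{proof}

\end{document}
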